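# Soliton management for the Fokas–Lenells equation: the Wronskian gain law is necessary for stable dark and anti-dark solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fokas–Lenells equation (FLE) under soliton management (SM) with independent dispersion, nonlinearity and gain. Its dark and anti-dark solitons are known when the gain is tied to the other two coefficients by a Wronskian law. We prove that this law is also necessary. First, we show that no soliton of fixed shape exists without it. Next, working in the dark-soliton regime, we derive a sum rule for the sidebands of the background. It bounds their integrated growth rate from below by the deviation from the law. The bound is explicit, needs no smallness or smoothness, and covers periodic, almost periodic and random schemes. Hence the background is linearly stable if and only if the law holds. Finally, we prove that every periodic scheme violating the law makes every exponentially localized pulse nonlinearly orbitally unstable.

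## 1 Introduction

A dark soliton is a dip in a continuous wave, and an anti-dark soliton is a hump on one. Either can carry a signal along a fibre only while the supporting wave survives. The basic model is the nonlinear Schrödinger equation (NLSE) (Hasegawa and Tappert 1973). For ultrashort pulses, the FLE adds spatio-temporal and nonlinear dispersion (Fokas 1995; Lenells 2009). Its dark and anti-dark $N$-solitons were found by Vekslerchik (2011) and Matsuno (2012).

Following the SM idea of Serkin and Hasegawa (2000), Dutta et al. (2024) studied the managed FLE in its Davydova–Lashkin form (DLFLE),

$$u_{\xi\tau}-D(\tau)u+2iR(\tau)|u|^2u_\xi=\Gamma(\tau)u_\xi . \tag{1}$$

Here $D$, $R$ and $\Gamma$ describe dispersion, nonlinearity and gain. They obtained dark and anti-dark solitons under the Wronskian law

$$\Gamma=\frac{RD'-R'D}{2DR}. \tag{2}$$

Under the same law, Talukdar et al. (2026) obtained conservation laws and bright solitons. They also found that the management then has no effect on the stability criterion of the plane wave. Neither work treats schemes that violate (2), such as a lossy fibre with lumped amplifiers.

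For the NLSE, periodic management is known to create parametric sidebands (Matera et al. 1993; Smith and Doran 1996; Bronski and Kutz 1996; Rota Nodari et al. 2015). Random management has also been studied (Armaroli et al. 2022). Such analyses treat particular maps or weak modulation, so they do not exclude a strongly modulated scheme whose instability bands all close. For the Hill and Dirac equations this is excluded by Borg's theorem (Borg 1946; Clark and Gesztesy 2002). That theorem does not apply to (1). The sideband problem is not self-adjoint, it is nonlinear in the spectral parameter, and stability gives information on a half-line only.

This paper has two objectives. 1) We characterize the SM schemes with a stable background and bound the growth rate for all the others (Theorem 1). 2) We show that the resulting instability destroys every localized pulse in the full nonlinear equation (Theorem 2). Together with Proposition 1, these results turn the sufficient condition of Dutta et al. into a necessary one. To our knowledge they are new.

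For the first objective we pair the Lyapunov exponent with a specially chosen positive harmonic function. This is in the tradition of the trace formulas of Marchenko and Ostrovskii (1975) and the sum rules of Killip and Simon (2003). We use the rotation number as in Johnson and Moser (1982), and a related count of Zakharov–Shabat eigenvalues appears in Klaus and Shaw (2003). For the second objective we use the usual bootstrap from linear to nonlinear instability (Guo and Strauss 1995; Grenier 2000), in a weighted space on a half-line.

Section 2 treats solitons of fixed shape, derives the sum rule and applies it to particular SM schemes. Section 3 proves nonlinear instability. Section 4 concludes.

## 2 Perturbation of DLFLE with non-vanishing background

Put $G=\int_0^\tau\Gamma$, $u=e^Gv$ and $\tilde R=Re^{2G}$. Then (1) becomes

$$v_{\xi\tau}-Dv+2i\tilde R|v|^2v_\xi=0 .\tag{3}$$

The right side of (2) is $\frac12(\log|D/R|)'$. So (2) is equivalent to

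$$D/\tilde R\ \text{ is constant}. \tag{W}$$

We use (W) as the definition of the law for non-smooth coefficients. In particular, $G$ may jump at amplifiers. Throughout, $D\not\equiv0$ and $^*$ denotes complex conjugation.

The background is

$$v_0=\rho e^{i(\kappa\xi+\omega(\tau))},\qquad \omega'=-B/\kappa,\qquad B=D+2\kappa\rho^2\tilde R,\qquad \rho>0,\ \kappa\ne0 .$$

For $D=\tilde R=1$, dark and anti-dark solitons exist when $\kappa(1+\kappa\rho^2)>0$ (Matsuno 2012). This is the condition $|D|<|B|$. From Section 2.2 on, we assume that the scheme stays in this regime:

**(H)** $D$ and $\tilde R$ are bounded and measurable. $B$ has one sign and is bounded away from zero. For some $Q<1$, we have $|D|\le Q|B|$.

The dispersion $D$ itself may change sign.

### 2.1 Dark and anti-dark solitons of fixed shape

Suppose $\tilde R=\nu D$ with constant $\nu>0$. In the time $T=\int D\,d\tau$, the function $F=\sqrt\nu\,v$ solves $F_{\xi T}=F-2i|F|^2F_\xi$. For $\nu<0$, take $F=\sqrt{|\nu|}\,v^*$. Thus (W) gives all of Matsuno's $N$-solitons, which is the known direction. The converse holds already for one soliton.

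**Proposition 1.** *Let $D$ and $\tilde R$ be continuous on an interval, with $D\tilde R\neq0$. Suppose (3) has a solution $v=A(\tau)F(\xi-X(\tau))$ with $A\ne0$, $A,X\in C^1$, $F\in C^2$ and $|F|$ non-constant. Suppose $F$ approaches a nonzero plane wave of wave number $\kappa\ne0$ at $+\infty$, together with two derivatives. Then (W) holds on that interval.*

*Proof.* Substitution gives

$$-X'F''+(A'/A)F'-DF+2i\tilde R|A|^2|F|^2F'=0 .$$

Divide by $F$, let $\xi\to\infty$ and take the imaginary part. This gives $\operatorname{Re}(A'/A)=0$, so we may take $|A|=1$. Therefore

$$F=-aF''+i(b+2\nu|F|^2)F',$$

where $a(\tau)$, $b(\tau)$ and $\nu(\tau)=\tilde R/D$ are real. If $\nu$ takes two values, subtracting the two equations gives

$$a_1F''=i(b_1+2\nu_1|F|^2)F',\qquad \nu_1\ne0 .$$

If $a_1=0$, then $|F|$ is constant near every point where $F'\neq0$. If $a_1\neq0$, eliminating $F''$ shows that $F$ is a real multiple of $iF'$ at each point. In both cases $(|F|^2)'\equiv0$, a contradiction. ∎

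Pulses that breathe are not covered by this argument. For them we need the stability of the background.

### 2.2 Sideband gain

Set

$$v=v_0(1+w),\qquad x=\kappa\xi,\qquad t=\frac1\kappa\int_0^\tau B,\qquad q(t)=\frac DB .$$

Then (3) becomes exactly

$$(\partial_x+i)w_t=iq\,w_x+(1-q)\,n\,(1+w-iw_x),\qquad n=|1+w|^2-1. \tag{4}$$

Here $n$ is the relative deviation of the intensity from the background. We have $|q|\le Q$, and (W) holds exactly when $q$ is constant. Equation (4) is invariant under $w(x,t)\to w^*(-x,-t)$, $q(t)\to q(-t)$. So we may assume that $t$ increases with $\tau$.

For a sideband $w=\alpha(t)e^{ikx}+\beta^*(t)e^{-ik^*x}$, the linearized equation is

$$\begin{aligned} i(k+1)\alpha'&=-qk\alpha+(1-q)(\alpha+\beta),\\ i(k-1)\beta'&=qk\beta+(1-q)(\alpha+\beta). \end{aligned}\tag{5}$$

Let $U(t,t';k)$ be its propagator. The sideband gain is

$$g(k)=\limsup_{t\to\infty}t^{-1}\log\|U(t,0;k)\| .$$

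We call a scheme *stationary* if two conditions hold. First, the mean $q_0$ of $q$ exists, and so does

$$C(s)=\lim_{T\to\infty}\frac1T\int_0^T(q(t)-q_0)(q(t+|s|)-q_0)\,dt$$

for almost every $s$. Second, the function

$$V(a)=\frac a2\int_{\mathbb R}e^{-a|s|}C(s)\,ds$$

tends to zero as $a\to0^+$.

If $D$ and $\tilde R$ have a common period, then $q$ has a period $L$. Write $q_j$ for its Fourier coefficients and $\Lambda_j=2\pi j/L$. Then

$$V(a)=\sum_{j\ne0}\frac{a^2|q_j|^2}{a^2+\Lambda_j^2}. \tag{6}$$

Uniformly almost periodic schemes are stationary, and so are almost all realizations of a stationary ergodic process $(D,\tilde R)$ satisfying (H). This follows from the ergodic theorems, since the time change $\tau\to t$ preserves ergodicity and unique ergodicity. In each of these classes, $V(1)>0$ unless $q$ is constant. So $V(1)$ measures the deviation from (W).

**Theorem 1.** *Under (H), every stationary scheme satisfies*

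$$\boxed{\ \int_0^1 g(k)\,\frac{dk}{k^2}\ \ge\ \frac{(1-Q^2)^{3/2}}{12}\,V(1).\ } \tag{7}$$

*If $q$ has period $L$, then also*

$$\sup_{0<k<1}g(k)\ \ge\ \frac{\pi(1-Q^2)^{3/2}}{24L}\sum_{j\ne0}\frac{|q_j|^2}{1+\Lambda_j^2}. \tag{8}$$

*For a periodic, almost periodic or ergodic scheme, the following are therefore equivalent:*

1. *the law (W) holds;*
2. *all solutions of (5) are bounded for every real $k\neq0,\pm1$;*
3. *$g(k)=0$ for almost every $k\in(0,1)$.*

The proof occupies Sections 2.3–2.5. In Sections 2.3 and 2.4, $q$ has period $L$ and $\langle\cdot\rangle$ denotes the mean over a period.

### 2.3 The spectral problem

Put $S=\alpha+\beta$ and $P=(1+k)\alpha+(1-k)\beta$. This change of variables is invertible for $k\neq0$, and (5) becomes

$$P'=iqkS,\qquad S'=i\mu(2S-qP),\qquad \mu=\frac{k}{1-k^2}.$$

Introduce

$$z=\frac1{1-k^2},\qquad m^2=z,\qquad \lambda=km,$$

so that $\lambda^2=z-1$ and $\mu=\lambda m$. Then $y=e^{-i\mu t}(S,-imP)$ solves

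$$y'=\lambda\begin{pmatrix}im&q\\ q&-im\end{pmatrix}y. \tag{9}$$

Conjugation by Pauli matrices shows that the trace $\mathcal T$ of the monodromy matrix is even in $\lambda$ and in $m$. Hence $\mathcal T$ is an entire function of $z$.

Let $e^{L\gamma(z)}$ be the spectral radius of the monodromy matrix, whose determinant is one. Then $L\gamma$ is the Green function of the complement of $[-2,2]$, evaluated at $\mathcal T(z)$. So $\gamma$ is nonnegative, continuous and subharmonic on $\mathbb C$, and $\nabla^2\gamma$ is a positive measure.

The interval $0<k<1$ corresponds to $z>1$, and there $g(k)=\gamma(z)$. For the constant coefficient $q_0=\langle q\rangle$, the exponent is

$$\gamma_0(z)=\big|\operatorname{Im}\sqrt{(z-1)(z-c)}\big|,\qquad c=q_0^2 .$$

We need three properties of $\gamma$.

#### 2.3.1 Size of the exponent

Choose signs so that $\operatorname{Im}\mu\ge0$. From (9),

$$(|y|^2)'\le2(\operatorname{Im}\mu+Q|\lambda|)|y|^2,\qquad (|y_2|^2-|y_1|^2)'\ge2(\operatorname{Im}\mu-Q|\lambda|)|y|^2 .$$

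The first inequality bounds $\gamma$ from above. The second, applied to a solution with $|y_2(0)|>|y_1(0)|$, bounds it from below when $\operatorname{Im}\mu>Q|\lambda|$. Thus

$$\big|\gamma-|\operatorname{Im}\mu|\big|\le Q|\lambda|, \tag{10}$$

and the same holds for $\gamma_0$.

For $z\le0$, the matrix in (9) is anti-Hermitian, so $\gamma=\gamma_0=0$ there. Since $\mathcal T$ is analytic and $\mathcal T(0)\in[-2,2]$, we have $\gamma=O(|z|^{1/2})$ near zero. Altogether, $\tilde\gamma=\gamma-\gamma_0$ satisfies

$$\tilde\gamma=O(|z|^{1/2})\ \text{ at } 0 \text{ and } \infty,\qquad \tilde\gamma=O(|z-1|^{1/2})\ \text{ at } 1. \tag{11}$$

#### 2.3.2 Spectrum in the interval $(0,1)$

For $0\le z\le1$, write $\lambda=i\eta$ with $\eta=\sqrt{1-z}$, and take $m=\sqrt z$. The vector $(y_2,-iy_1)$ then solves a real system. Writing it as $r(\cos\frac\psi2,\sin\frac\psi2)$ gives

$$\psi'=2\eta(q-m\sin\psi),\qquad (\log r)'=\eta m\cos\psi. \tag{12}$$

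The rotation number $\theta(z)=\lim_{t\to\infty}\psi(t)/(2t)$ is continuous, with $\theta(0)=q_0$ and $\theta(1)=0$. Where $|\mathcal T|\ge2$, we have $L\theta\in\pi\mathbb Z$, so $\theta$ is constant on each component of that set.

The rest of $[0,1]$ consists of finitely many intervals on which $\mathcal T=2\cos L\theta$. Near them, $\theta$ continues analytically and $\gamma=|\operatorname{Im}\theta|$. So $\nabla^2\gamma$ has line density $2|\theta'|$ on these intervals, and

$$\nabla^2\gamma\big((0,1)\big)\ge2|q_0|. \tag{13}$$

The measure $\nabla^2\gamma_0$ is supported in $(-\infty,c]\cup[1,\infty)$. By the formula for $\gamma_0$, its mass on $(0,c)$ is exactly $2|q_0|$.

#### 2.3.3 Comparison with the averaged scheme

We claim that for $Q^2<z<1$,

$$\tfrac12\eta^3m\,V(1)\ \le\ \gamma_0-\gamma\ \le\ \frac{\eta}{b_0}\Big(1+\frac1{b_0}\Big)^2V(2\eta),\qquad b_0=\sqrt{z-Q^2}. \tag{14}$$

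The interval $|\psi|\le\arcsin(Q/m)$ is forward invariant under (12), so it contains a periodic solution $\psi$. Averaging (12) gives

$$q_0=m\langle\sin\psi\rangle,\qquad \gamma=\eta m\langle\cos\psi\rangle .$$

Write $\operatorname{Var}\phi=\langle|\phi-\langle\phi\rangle|^2\rangle$. Since $\gamma_0^2=\eta^2(m^2-q_0^2)$, we obtain the identity

$$\gamma_0^2-\gamma^2=\eta^2m^2\operatorname{Var}e^{i\psi}. \tag{15}$$

For the lower bound, take Fourier coefficients in $q=m\sin\psi+\psi'/(2\eta)$. The Cauchy–Schwarz inequality and $4\eta^2m^2\le1$ give

$$\frac{4\eta^2|q_j|^2}{1+\Lambda_j^2}\le|(\sin\psi)_j|^2+|\psi_j|^2 .$$

Because $|\psi|<\pi/2$, we have $\operatorname{Var}\psi\le\frac{\pi^2}4\operatorname{Var}e^{i\psi}$. Summing over $j\ne0$ gives

$$4\eta^2V(1)\le\Big(1+\frac{\pi^2}{4}\Big)\operatorname{Var}e^{i\psi}\le4\operatorname{Var}e^{i\psi}.$$

Now use (15) and $\gamma_0+\gamma\le2\eta m$.

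For the upper bound, put $\psi_1=\psi-\arcsin(q_0/m)$. By the mean value theorem,

$$\psi_1'=2\eta(q-q_0)-2\eta b(t)\psi_1,\qquad b_0\le b(t)\le1 .$$

Let $\zeta$ be the periodic solution of $\zeta'+2\eta\zeta=2\eta(q-q_0)$. By (6), $\langle\zeta^2\rangle=V(2\eta)$. Moreover,

$$(\psi_1-\zeta)'=-2\eta b(\psi_1-\zeta)+2\eta(1-b)\zeta .$$

Multiplying by $\psi_1-\zeta$ and averaging gives $b_0^2\langle(\psi_1-\zeta)^2\rangle\le\langle\zeta^2\rangle$. Hence

$$\operatorname{Var}e^{i\psi}\le\langle\psi_1^2\rangle\le(1+1/b_0)^2V(2\eta).$$

Now use (15), $m\le1$ and $\gamma_0+\gamma\ge\eta b_0$. This proves (14).

### 2.4 Sum rule

System (9) may have non-real spectrum, as well as spectrum and gaps inside $(0,1)$. Real sidebands detect none of these. We construct a weight for which all their contributions have a favourable sign.

Let $d=(1-Q^2)/2$ and $0<\epsilon\le d/2$. Put

$$s_1=Q^2,\qquad s_2=Q^2+d,\qquad s_3=1-\epsilon .$$

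Then $c\le s_1<s_2<s_3<1$. In the upper half-plane, with principal square roots, define

$$f(z)=\frac{(z-c)^{1/2}(z-s_1)^{1/2}}{z(z-1)(z-s_2)^{1/2}(z-s_3)^{1/2}},\qquad h(z)=\operatorname{Im}\int_\infty^z f .$$

On the real axis, $f$ has the following phases.

| interval | $(-\infty,0)$ | $(0,c)$ | $(c,s_1)$ | $(s_1,s_2)$ | $(s_2,s_3)$ | $(s_3,1)$ | $(1,\infty)$ |
|---|---|---|---|---|---|---|---|
| phase factor | $+1$ | $-1$ | $i$ | $+1$ | $i$ | $-1$ | $+1$ |

The function $h$ is harmonic. It is bounded, because the residues of $f$ at $0$ and $1$ are real and its other singularities are integrable. Its tangential derivative on the real axis is $\operatorname{Im}f$. The table and the residue at zero therefore give:

- $h=0$ on $(-\infty,0)$ and on $(1,\infty)$;
- $h=h_0:=\pi\sqrt{cs_1/(s_2s_3)}$ on $(0,c)$;
- $h$ is nondecreasing on $(0,1)$, so $h\ge h_0$ there.

By the maximum principle, $h\ge0$. Extend $h$ evenly across the real axis. Away from $0$ and $1$, the distribution $\nabla^2h$ is the measure on the real axis with density $2\operatorname{Re}f$.

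Let $\chi$ be a smooth cutoff with $0\le\chi\le1$. It vanishes within distance $\ell$ of $0$ and $1$, and for $|z|\ge2/\ell$. It equals one outside the doubled discs when $|z|\le1/\ell$. Both $\tilde\gamma$ and $\chi h$ are continuous, and their Laplacians are measures. Mollification therefore justifies Green's identity

$$\int\chi h\,d(\nabla^2\tilde\gamma)=2\int_{\mathbb R}\chi\,\tilde\gamma\operatorname{Re}f\,dz+\iint\tilde\gamma\,\big(2\nabla\chi\cdot\nabla h+h\nabla^2\chi\big).$$

On the two small annuli, $h=O(1)$ and $\nabla h=O(1/\ell)$. On the large annulus, $h=O(\ell)$ and $\nabla h=O(\ell^2)$. By (11), the last integral is $O(\ell^{1/2})$, and the integral over $\mathbb R$ converges absolutely as $\ell\to0$.

On the left, use $h\ge0$ and Section 2.3.2. As $\ell\to0$, the lower limit of $\int\chi h\,d(\nabla^2\gamma)$ is at least $2h_0|q_0|$. The integral $\int\chi h\,d(\nabla^2\gamma_0)$ tends to exactly $2h_0|q_0|$. Hence

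$$\int_{\mathbb R}\tilde\gamma\operatorname{Re}f\,dz\ge0 .$$

We have $\tilde\gamma=0$ on $(-\infty,0)$. On $(0,c)$, we have $\tilde\gamma=\gamma\ge0$ and $f<0$. Dropping that interval gives the sum rule

$$\int_1^\infty\gamma f\,dz\ \ge\ \int_{s_1}^{s_2}(\gamma_0-\gamma)|f|\,dz-\int_{s_3}^1(\gamma_0-\gamma)|f|\,dz. \tag{16}$$

### 2.5 Lower bound for the gain

We estimate the three terms of (16). On $(s_1,s_2)$,

$$|f|\ge\frac{z-s_1}{z\,(1-z)^{3/2}(s_2-z)^{1/2}} .$$

By (14), the first term on the right is at least

$$\frac{V(1)}2\int_{s_1}^{s_2}\frac{z-s_1}{\sqrt{s_2-z}}\,dz=\frac23d^{3/2}V(1).$$

On $(s_3,1)$, we have $|f|\le C_Q(z-s_3)^{-1/2}(1-z)^{-1}$, where $C_Q$ depends only on $Q$. By (14) and the monotonicity of (6), the subtracted term is at most $C_QV(2\sqrt\epsilon)$.

On $(1,\infty)$, we have $(z-s_1)/(z-s_2)\le2$. Therefore

$$f\le f_\epsilon:=\frac{\sqrt2}{z^{1/2}(z-1)(z-1+\epsilon)^{1/2}} .$$

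So every periodic $q$ with $|q|\le Q$ satisfies

$$\int_1^\infty\gamma f_\epsilon\,dz\ge\tfrac23d^{3/2}V(1)-C_QV(2\sqrt\epsilon), \tag{17}$$

with constants independent of the period.

Now let $q$ be any stationary scheme. Apply (17) to the periodic extension of $q|_{[0,L]}$, and denote its quantities by $\gamma_L$, $C_L$ and $V_L$. As $L\to\infty$, $C_L\to C$ boundedly almost everywhere, so $V_L(a)\to V(a)$.

The spectral radius of a matrix is at most its norm, so $\limsup_L\gamma_L\le g$ on $z>1$. By (10), $\gamma_L\le Q\sqrt{z-1}$ there, and this bound is integrable against $f_\epsilon$. The reverse Fatou lemma then gives (17) with $g$ in place of $\gamma$. Finally,

$$f_\epsilon\,dz\le\sqrt2\,z^{-1/2}(z-1)^{-3/2}dz=2\sqrt2\,k^{-2}dk .$$

Letting $\epsilon\to0$ proves (7).

To prove (8), let $0<k<1$. The real plane $y_2=y_1^*$ is invariant under (9), and on it

$$(\arg y_1)'=\mu-\lambda q\sin(2\arg y_1)\in(0,2\mu).$$

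If $2\mu L\le\pi$, the monodromy matrix has no real eigenvector, so $g(k)=0$. Let $k_*$ solve $2\mu L=\pi$. Then

$$\int_{k_*}^1\frac{dk}{k^2}\le\frac{1-k_*^2}{k_*}=\frac{2L}\pi ,$$

and (8) follows from (7).

If $q$ is constant, the eigenvalues of (9) are $\pm i\sqrt{(z-1)(z-q^2)}$. They are imaginary and distinct for real $k\ne0,\pm1$. So statement 1 of the theorem implies statement 2, which implies statement 3. Statement 3 implies statement 1 by (7). ∎

### 2.6 Particular SM schemes

In the following examples $\kappa>0$.

#### 2.6.1 $D=1$, $R=1+\sigma\cos\Omega\tau$, with $0<\sigma<1$

Dutta et al. (2024) use this scheme with the gain $\Gamma=-R'/(2R)$. For every other bounded gain of the same period and zero mean, (H) holds and (W) fails. The background is then unstable for all $\sigma$, $\Omega$, $\rho$ and $\kappa$. This includes $\Gamma=0$.

#### 2.6.2 $D=R=1$ with loss and lumped amplifiers

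With loss rate $\Gamma_0>0$ and exact compensation at each amplifier, $\tilde R=e^{-2\Gamma_0\tau}$ on each span. So (W) fails, and no choice of amplifier spacing or background power removes the instability.

#### 2.6.3 Two-step maps

Let $q$ take the values $q_a$ and $q_b$ on the two halves of its period. Then $|q_{\pm1}|=|q_a-q_b|/\pi$, and (8) gives

$$\sup g\ge\frac{(1-Q^2)^{3/2}(q_a-q_b)^2L}{12\pi(L^2+4\pi^2)} .$$

#### 2.6.4 $D=\sin\tau$, $R=(2+\cos\tau)\sin\tau$, $\Gamma=0$

Here $|D|\le Q|B|$ for some $Q<1$ and (W) fails, but $B$ changes sign. Written in the time $\tau$, system (5) has odd, $2\pi$-periodic coefficients. Its solutions are therefore even, and its propagator from $-\pi$ to $\pi$ is the identity. All sidebands are bounded. So the sign condition in (H) cannot be dropped.

## 3 Nonlinear instability of dark and anti-dark pulses

### 3.1 The initial value problem

To solve (4) for $w_t$, one must invert $\partial_x+i$, which requires a boundary condition. For constant $q$, linear waves travel towards decreasing $x$. We therefore prescribe the background upstream, at $x=+\infty$.

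For $\vartheta>0$ and $x_0\in\mathbb R$, let $E=E(\vartheta,x_0)$ be the space with norm

$$\|w\|_E=\|e^{\vartheta(x-x_0)}w\|_{H^1(x_0,\infty)} .$$

A datum is *admissible* if, for some $\vartheta>0$, it belongs to $E(\vartheta,x_0)$ for every $x_0$. A solution is admissible if it is also continuous in $t$ with values in these spaces. Up to a constant phase, all the exponentially localized solitons of Matsuno (2012) and Dutta et al. (2024) are admissible data.

In this class, (4) reads

$$w_t=J\big[iqw_x+(1-q)n(1+w-iw_x)\big],\qquad J\phi(x)=-\int_x^\infty e^{i(x'-x)}\phi(x')\,dx'. \tag{18}$$

The operator $J$ maps the weighted $L^2$ space boundedly into $E$. So (18) is an ordinary differential equation in $E$ with a polynomial right side. Its nonlinear part is $O(\|w\|_E^2)$ on the unit ball, with constants independent of $x_0$. Since $J$ only uses values to the right, local solutions on different half-lines agree.

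**Lemma.** *Every admissible datum has a unique admissible solution for all $t\ge0$.*

*Proof.* Fix a time $T$. For large $x_1$, the datum is so small in $E(\vartheta,x_1)$ that the solution exists there up to time $T$, with norm at most one. Put $Y=1+w-iw_x$. Then

$$(\partial_x+i)(1+w)=iY,\qquad Y_t=i\big(q-(1-q)n\big)Y-iq(1+w).$$

On any interval $[x_0,x_1]$, these equations give

$$|1+w|\le C+\|Y\|_{L^1(x_0,x_1)},\qquad \partial_t|Y|\le|1+w| .$$

Gronwall's inequality bounds $Y$ in $L^2(x_0,x_1)$, and hence $w$ in $H^1(x_0,x_1)$, up to time $T$. So the local solution in $E(\vartheta,x_0)$ does not blow up. ∎

### 3.2 Growth of a perturbation

We call an admissible solution $w_\star$ a *pulse* if its intensity deviation satisfies

$$|n_\star(x,t)|\le C_0e^{-p|x-X(t)|}\qquad(x\in\mathbb R,\ t\ge0) \tag{19}$$

for some $C_0,p>0$ and some path $X$. A pulse may be dark or anti-dark, and it may breathe or accelerate.

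**Theorem 2.** *Let a periodic scheme satisfy (H) and violate (W). Fix any admissible datum $w_\star(0)$ and any $C_0,p>0$. There are $\varepsilon_0,C>0$ with the following property. For every small $\delta>0$, there are $\varphi\in C_c^\infty(\mathbb R)$ with $\|\varphi\|_{H^1}\le C\delta$ and a time $t_\delta\le C\log(1/\delta)$ such that the solution with datum $w_\star(0)+\varphi$ obeys*

$$\sup_x\Big(|n(x,t_\delta)|-C_0e^{-p|x-X|}\Big)\ge\varepsilon_0\qquad\text{for every }X\in\mathbb R. \tag{20}$$

*In particular, every pulse is orbitally unstable. At time $t_\delta$, the perturbed intensity is at uniform distance at least $\varepsilon_0$ from every translate of every profile taken by the pulse.*

*Proof.* **Choice of a complex sideband.** Let $e^{L\Sigma(k)}$ be the spectral radius of $U(L,0;k)$. The coefficients of (5) are continuous in $k\ne\pm1$, including at $k=\infty$, where $\Sigma=0$. By Theorem 1, $\Sigma>0$ at some point of $(0,1)$.

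We can therefore choose $\vartheta\in(0,p/8)$, small enough for the datum to lie in the spaces $E(\vartheta,x_0)$, such that

$$\sigma_0:=\max_{\operatorname{Im}k=\vartheta}\Sigma(k)>0 .$$

Near a maximizer, choose $k_1$ with

$$\vartheta<\vartheta_1:=\operatorname{Im}k_1\le p/8,\qquad \operatorname{Re}k_1\ne0,\qquad \sigma_1:=\Sigma(k_1)>\sigma_0/2 .$$

Fix $\sigma'\in(\sigma_0,2\sigma_1)$.

**Linear estimate.** For each $k$ on the line $\operatorname{Im}k=\vartheta$, including $k=\infty$, some power satisfies $\|U(L,0;k)^j\|<e^{\sigma'jL}$. This inequality persists in a neighbourhood of $k$. By compactness,

$$\|U(t,t';k)\|\le Ce^{\sigma'(t-t')},\qquad t\ge t',$$

uniformly on the line.

Extend a function in $E$ to the whole $x$-axis. The Fourier transform of $(w,w^*)$ along $\operatorname{Im}k=\vartheta$ turns the linear part of (18) into (5). Plancherel's theorem, followed by restriction to $x>x_0$, shows that the linear propagator on $E$ has norm at most $Ce^{\sigma'(t-t')}$.

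**Growing mode.** Let $(\alpha,\beta)$ be a Floquet solution of (5) at $k_1$, with multiplier of modulus $e^{\sigma_1L}$. Put

$$w_1=\alpha e^{ik_1(x-x_0)}+\beta^*e^{-ik_1^*(x-x_0)} .$$

Since $\vartheta_1>\vartheta$, we have $\|w_1(t)\|_E\le Ce^{\sigma_1t}$.

The function $S=\alpha+\beta$ does not vanish identically. Otherwise $P'=0$, and the solution would not grow. So there are $t_0$ and $c_1>0$ such that $|S(t)|\ge c_1e^{\sigma_1t}$ for all $t\in t_0+L\mathbb N$.

**Nonlinear estimate.** Choose $x_0$ so large that $\|w_\star(0)\|_E\le\delta^2/2$. Cutting off $\delta w_1(0)$ on both sides gives $\varphi\in C_c^\infty$ with

$$\|\varphi-\delta w_1(0)\|_E\le\delta^2/2,\qquad \|\varphi\|_{H^1}\le C\delta .$$

While $\|w\|_E\le1$, Duhamel's formula gives

$$\|w(t)-\delta w_1(t)\|_E\le C\delta^2e^{\sigma't}+C\int_0^te^{\sigma'(t-t')}\|w(t')\|_E^2\,dt' .$$

Put $\varepsilon=\delta e^{\sigma_1t}$. Since $\sigma'<2\sigma_1$, a continuity argument gives $\|w-\delta w_1\|_E\le C\varepsilon^2$ as long as $\varepsilon\le\varepsilon_1$. Here $\varepsilon_1$ and $C$ do not depend on $\delta$ or $x_0$. Hence, uniformly for $x\ge x_0$,

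$$n=2\delta\operatorname{Re}\big(S(t)e^{ik_1(x-x_0)}\big)+O(\varepsilon^2). \tag{21}$$

**Loss of localization.** Let $t\in t_0+L\mathbb N$ and $\ell_0=\pi/|\operatorname{Re}k_1|$. By (21), every interval $[x_0+\ell,\,x_0+\ell+\ell_0]$ with $\ell\ge0$ contains a point where

$$|n|\ge c_2\varepsilon e^{-\vartheta_1\ell}-C\varepsilon^2 ,$$

for a fixed $c_2>0$. Apply this with $\ell=0$ and with $\ell=\ell_1:=(2\vartheta_1)^{-1}\log(1/\varepsilon)$. We obtain two points, at least $\ell_1-\ell_0$ apart, where $|n|\ge c_2\varepsilon^{3/2}-C\varepsilon^2$.

For any $X$, one of these points is at distance at least $(\ell_1-\ell_0)/2$ from $X$. At that point,

$$C_0e^{-p|x-X|}\le C\varepsilon^{p/(4\vartheta_1)}\le C\varepsilon^2 .$$

So the left side of (20) is at least $c_2\varepsilon^{3/2}/2$ whenever $\varepsilon\le\varepsilon_2$, for a fixed small $\varepsilon_2\le\varepsilon_1$.

For every small $\delta$, some $t_\delta\in t_0+L\mathbb N$ has $\varepsilon\in[e^{-\sigma_1L}\varepsilon_2,\varepsilon_2]$. This proves (20). The statement about pulses follows from (19) and (20). ∎

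## 4 Conclusion

The Wronskian law was previously a sufficient condition for constructing dark and anti-dark solitons of the managed FLE. We have shown that it is necessary for a soliton of fixed shape. In the regime (H), it is also necessary and sufficient for linear stability of the background under periodic, almost periodic and ergodic management. Inequality (7) bounds the sideband gain caused by any deviation from the law, and for periodic schemes this gain makes every localized pulse nonlinearly unstable.

Theorem 2 is proved for periodic schemes and for solutions that approach the background exponentially upstream. We have not treated nonlinear instability under aperiodic schemes, nonlinear stability under (W), or the classification of schemes in which $B$ changes sign.
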